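\documentclass[envcountsame,a4paper,12pt]{llncs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,booktabs,enumerate}

\newcommand{\FO}{\mathsf{FO}}
\newcommand{\PFO}{\mathsf{PFO}}
\newcommand{\ESO}{\mathsf{ESO}}
\newcommand{\GFP}{\mathsf{PosGFP}}
\newcommand{\A}{\mathfrak{A}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\tp}[1]{\overline{#1}}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\dep}[1]{{=}(#1)}
\newcommand{\deps}{\mathrm{dep}}
\newcommand{\incs}{\mathrm{inc}}
\newcommand{\inds}{\mathrm{ind}}
\newcommand{\pdeps}{\mathrm{pdep}}
\newcommand{\pincs}{\mathrm{pinc}}
\newcommand{\pinds}{\mathrm{pind}}
\newcommand{\Inc}{\mathrm{Inc}}
\newcommand{\Exc}{\mathrm{Exc}}
\newcommand{\Odd}{\mathrm{Odd}}
\newcommand{\gfp}{\mathrm{gfp}}
\newcommand{\BIT}{\mathrm{BIT}}

\title{The Exact Expressive Power of Polyteam Logics}
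\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Polyteam semantics evaluates formulae over several teams at once. Hannula,
Kontinen and Virtema characterised poly-dependence and poly-independence logic
on non-empty teams in terms of existential second-order logic. We give exact
characterisations of these two logics and of poly-inclusion logic, on all
polyteams and for every bound $k\geq 1$ on the width of the atoms that link
different teams. Full expressive power is reached precisely when $k$ is at least
the second largest arity of the teams. We also reduce poly-dependence logic to
dependence logic, which answers a question of the same authors, and
poly-inclusion logic to plain inclusion logic. Both reductions have quadratic
size. Finally, we prove that no choice of atoms captures the union closed
properties definable in positive greatest fixed point logic, and that on finite
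structures inclusion logic misses even a first-order union closed property.
\end{abstract}

\section{Introduction}

Logics of dependence and independence evaluate a formula over a \emph{team},
that is, a set of assignments \cite{hodges,vaananen}. A team is a database
table, and the dependence, inclusion, exclusion and independence atoms
\cite{vaananen,galliani,gv} are counterparts of familiar database constraints.
For a single table the expressive power of these atoms is known. On non-empty
teams, dependence logic defines exactly the downwards closed properties
expressible in existential second-order logic ($\ESO$) \cite{kv}, and
independence logic defines all $\ESO$ properties \cite{galliani}. Inclusion logic
corresponds to the so-called myopic sentences of positive greatest fixed point
logic ($\GFP$) \cite{gh,graedel}.

To treat constraints between tables, Hannula, Kontinen and Virtema \cite{hkv}
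introduced \emph{polyteam semantics}, which has since also been applied to
quantum contextuality \cite{lemaguet}. Their main expressiveness theorem assumes
that all teams are non-empty. It states that poly-dependence logic captures the
downwards closed $\ESO$ properties of polyteams, and poly-independence logic all
$\ESO$ properties. For poly-inclusion logic they gave a translation into $\GFP$,
with a converse for sentences only. They also showed that atoms confined to a
single team yield nothing but conjunctions of properties of the individual teams.
Lastly, they simulated poly-independence logic in independence logic, and
poly-inclusion logic in inclusion logic extended by classical disjunction. They
left open whether poly-dependence logic reduces to dependence logic.

Our main result, Theorem~\ref{thm:main}, strengthens their characterisation in
three ways. It allows empty teams, it covers poly-inclusion logic, and it
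describes every level between no interaction and unrestricted interaction of the
teams. An atom has \emph{width} at most $k$ if it reads at most $k$ variables from
each team but one. We show that formulae of width $k$ define exactly the
properties of the form
\[
\exists S_1\dots\exists S_m\,\big(\psi_1(R_1,\tp S)\wedge\dots\wedge\psi_n(R_n,\tp S)\big),
\]
where $R_i$ is the $i$th team, the shared relations $S_l$ are at most $k$-ary, and
the class of admissible $\psi_i$ depends on the logic. The least width that gives
full expressive power is the second largest arity of the $R_i$. Its sufficiency
for $\ESO$ on non-empty teams can be read off the translation in \cite{hkv}. We
prove that it is necessary, even in the presence of arbitrary narrower atoms and
arbitrary built-in relations. Hella, Luosto and V\"a\"an\"anen \cite{hlv} obtained
arity hierarchies for team logics by bounding all atoms of a formula. Here the
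atoms inside a team are unrestricted, and we use a fooling set argument from
communication complexity \cite{kn}.

Our description of poly-inclusion logic is syntactic. By analogy with
poly-dependence logic, one would like to replace it by ``union closed and
definable in $\GFP$''. Two results on teams point that way. Galliani and Hella
\cite{gh} defined every union closed first-order property in inclusion logic, and
Hoelzel and Wilke \cite{hw} found an atom that captures the union closed $\ESO$
properties. We show that the analogy fails, and that no set of atoms whatsoever
captures the union closed $\GFP$ properties (Theorem~\ref{thm:nologic}). The proof
uses the multipedes of Gurevich and Shelah \cite{gs} in the manner of Dawar, Hella
and Kolaitis \cite{dhk}. We also deduce from a recent monotone circuit lower bound
\cite{cgrss} that the theorem of Galliani and Hella fails on finite structures
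(Theorem~\ref{thm:finite}).

Section~\ref{sec:prelim} recalls polyteam semantics and collects our tools.
Section~\ref{sec:team} gives the reductions to team semantics, which need neither
classical disjunction nor constants. Section~\ref{sec:expr} contains the main
theorem, the lower bound on width, and the results on union closure.

\section{Polyteams and poly-atoms}\label{sec:prelim}

\subsection{Syntax and semantics}

We follow \cite{hkv}. Vocabularies are relational, and the domain $A$ of a
structure $\A$ has at least two elements (see Remark~\ref{rem:conv}). The variables
are divided into infinite sets $\var(i)$, $i\in\mathbb N$, called \emph{sorts}. A
superscript on a variable indicates its sort. A \emph{team} is a set of
assignments into $A$ with a common finite domain. A \emph{polyteam}
$\tp X=(X_i)_{i\in\mathbb N}$ has one team $X_i$ in variables of sort $i$ for each
$i$. We write $(X_1,\dots,X_n)$ for the polyteam in which all other sorts carry the
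team $\{\emptyset\}$, and we call those other sorts \emph{spare}. For a team $Y$ and
a quantifier-free first-order formula $\gamma$, put
\[
Y(\tp z)=\{s(\tp z)\mid s\in Y\},\qquad
Y(\tp z;\gamma)=\{s(\tp z)\mid s\in Y,\ \A\models_s\gamma\}.
\]

The poly-inclusion, poly-exclusion, poly-dependence and poly-independence atoms
have the following truth conditions:
\begin{align*}
\tp x^i\subseteq\tp y^j:\quad& X_i(\tp x)\subseteq X_j(\tp y);\\
\tp x^i\mid\tp y^j:\quad& X_i(\tp x)\cap X_j(\tp y)=\emptyset;\\
\dep{\tp x^i,\tp y^i/\tp u^j,\tp v^j}:\quad&
 s(\tp x)=s'(\tp u)\Rightarrow s(\tp y)=s'(\tp v)
 \quad(s\in X_i,\ s'\in X_j);\\
\tp y^i/\tp v^l\perp_{\tp x^i,\tp a^j/\tp u^l}\tp b^j/\tp w^l:\quad&
 s(\tp x)=s'(\tp a)\Rightarrow s(\tp x\,\tp y)s'(\tp b)\in X_l(\tp u\,\tp v\,\tp w)
 \quad(s\in X_i,\ s'\in X_j).
\end{align*}
We call $|\tp x|$ the \emph{key length} of the poly-dependence atom. A
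\emph{generalised poly-atom} $\alpha(\tp x_1^{i_1},\dots,\tp x_m^{i_m})$ is any atom
whose truth is determined by $A$ and the relations
$X_{i_1}(\tp x_1),\dots,X_{i_m}(\tp x_m)$. It is a \emph{uni-atom} if all its sorts
coincide. The usual dependence, inclusion and independence atoms
($\deps,\incs,\inds$) are single-sort instances of the corresponding poly-atoms
($\pdeps,\pincs,\pinds$). For example, $\dep{\tp x,\tp y}$ is
$\dep{\tp x,\tp y/\tp x,\tp y}$.

For a set $\calC$ of atoms, the logic $\PFO(\calC)$ is generated from $\calC$ and the
first-order literals of a single sort by $\wedge,\vee,\vee^i,\exists,\forall$. A
literal of sort $i$ holds if all $s\in X_i$ satisfy it, and conjunction is
classical. The \emph{global} disjunction $\psi\vee\theta$ holds if $\tp X$ is the
componentwise union of a polyteam satisfying $\psi$ and one satisfying $\theta$. The
\emph{local} disjunction $\vee^i$ splits $X_i$ in this way and passes the other teams
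unchanged to both sides. For $x$ of sort $i$, the quantifier $\forall x$ replaces
$X_i$ by $X_i[A/x]=\{s(a/x)\mid s\in X_i,\,a\in A\}$. The quantifier $\exists x$
replaces it by $X_i[F/x]=\{s(a/x)\mid s\in X_i,\,a\in F(s)\}$ for some $F$ whose
values are non-empty subsets of $A$. The team logic $\FO(\calC)$ is the one-sorted
case. We read its formulae in any sort $i$ by taking $\vee$ to be $\vee^i$.

Fix tuples $\tp x^1,\dots,\tp x^n$ of distinct variables, of lengths
$r_1,\dots,r_n\geq1$. A \emph{property} is a class of structures
$(\A,R_1,\dots,R_n)$ with $R_i\subseteq A^{r_i}$. A formula
$\phi(\tp x^1,\dots,\tp x^n)$ \emph{defines} the property that consists of all
$(\A,X_1(\tp x^1),\dots,X_n(\tp x^n))$ such that $\A\models_{(X_1,\dots,X_n)}\phi$.
Empty teams are allowed. A property is \emph{union closed} if, in each structure,
it is preserved under componentwise unions of non-empty families.

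\subsection{Basic properties}

Every $\PFO(\calC)$ is local: truth is unaffected by restricting each team to the
free variables of its sort. Moreover, $\PFO(\pdeps)$ is downwards closed. Both facts
are from \cite{hkv}. By locality we may assume that no variable is quantified twice
or occurs both free and bound.

For quantifier-free first-order $\gamma$ of sort $i$, we abbreviate
$\neg\gamma\vee^i(\gamma\wedge\phi)$ by $\gamma\to^i\phi$. This formula holds iff
$\phi$ holds after $X_i$ is cut down to the assignments satisfying $\gamma$. A
\emph{flag} $f$ is an equality $u=v$ between two variables reserved for it, and
$\exists f$ stands for $\exists u\exists v$. On a non-empty team, the prefix
$\forall\tp z\exists f$ can produce a team $Y$ in which $Y(\tp z;f)$ is any given
relation. This way of coding relations goes back to \cite{kv,galliani}.

An \emph{$i$-trace} of $\phi$ from $X_i$ attaches a team $X_i^\nu$ to every node
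$\nu$ of the syntax tree of $\phi$, subject to the following rules.
\begin{itemize}
\item The root gets $X_i$.
\item At $\vee$ and $\vee^i$, the team is the union of the teams of the children.
\item At $\forall x$ or $\exists x$ with $x$ of sort $i$, the child gets
$X_i^\nu[A/x]$ or some $X_i^\nu[F/x]$, respectively.
\item At all other inner nodes, the children get $X_i^\nu$.
\end{itemize}
Unfolding the semantics shows that different sorts interact only at the leaves.

\begin{proposition}\label{prop:trace}
$\A\models_{\tp X}\phi$ iff one can choose, for each sort $i$, an $i$-trace from
$X_i$ such that the literal or atom at every leaf $\nu$ is true in $(X_i^\nu)_i$.
\end{proposition}

We use three theorems on team logics.

\begin{theorem}\label{thm:known}
Let $\Theta(W)$ be a sentence that is true whenever $W=\emptyset$.
\begin{enumerate}[(a)]
\item If $\Theta\in\ESO$, then $\Theta$ is definable in $\FO(\deps,\incs)$ and in
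$\FO(\inds)$ \cite{galliani}.
\item If $\Theta\in\ESO$ is downwards closed, then it is definable in $\FO(\deps)$
\cite{kv}.
\item If $\Theta$ is $\forall\tp w(W\tp w\to\eta(\tp w))$, where $\eta$ is first-order
and positive in $W$, then $\Theta$ is definable in $\FO(\incs)$ \cite{gh}.
\end{enumerate}
\end{theorem}

\subsection{Myopic sentences}

The logic $\GFP$ extends first-order logic in negation normal form by unnegated
greatest fixed points $[\gfp_{T,\tp z}\,\eta](\tp t)$, where $\eta$ is positive in
$T$. We allow relation variables of arity $0$. The next definition adapts a notion
of \cite{gh,graedel} to several relations.

\begin{definition}
A sentence is \emph{myopic in} $U_1,\dots,U_m$ if it has the form
\[
\theta\wedge\bigwedge_{l=1}^m\forall\tp z_l\big(U_l\tp z_l\to\eta_l(\tp z_l)\big),
\]
where $\theta$ and the $\eta_l$ are $\GFP$-formulae positive in all of
$U_1,\dots,U_m$. The $l$th universal conjunct is the \emph{clause} of $U_l$.
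\end{definition}

Myopic sentences are union closed. Up to equivalence they are closed under
conjunction, and an omitted clause counts as one with $\eta_l=\top$. The following
two lemmas are routine extensions of the one-relation case.

\begin{lemma}\label{lem:myopic}
\begin{enumerate}[(a)]
\item If $\Psi$ is myopic in $\tp U,T$, then $\exists T\,\Psi$ is equivalent to a
sentence myopic in $\tp U$.
\item Every sentence myopic in $\tp U$ is equivalent to some $\exists\tp T\,\Psi$
with $\Psi$ first-order and myopic in $\tp U,\tp T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\forall\tp z(T\tp z\to\eta)$ be the clause of $T$. The greatest fixed point
of $\eta$ is the largest relation satisfying this clause, and the rest of $\Psi$ is
positive in $T$. We may therefore delete the clause and substitute
$[\gfp_{T,\tp z}\,\eta]$, which is positive in $\tp U$, for $T$.

(b) Take an outermost subformula $[\gfp_{T,\tp z}\,\xi](\tp t)$, with first-order
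parameters $\tp p$ that are not quantified in $\xi$. Replace it by $T'\tp t\,\tp p$
for a fresh $T'$. Add the clause $\forall\tp z\,\tp p\,(T'\tp z\,\tp p\to\xi')$, where
$\xi'$ has $T'\tp w\,\tp p$ in place of each atom $T\tp w$ of $\xi$. By the argument
for (a), prefixing $\exists T'$ gives a sentence equivalent to the original. Repeat
until no fixed point operator is left. \qed
\end{proof}

\begin{lemma}\label{lem:code}
Let $\Psi$ be myopic in $U_1,\dots,U_m$. For each $l$, let $\tp z_l$ be a tuple whose
length is the arity of $U_l$, and let $\gamma_l$ be a flag or $\top$. Some
$\FO(\incs)$-formula holds in a team $Y$ iff $Y=\emptyset$ or $\Psi$ is true for
$U_l:=Y(\tp z_l;\gamma_l)$, $l=1,\dots,m$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:myopic}(b), and guess each new relation by a prefix
$\forall\tp z\exists f$ in fresh variables. This does not change the relations coded
by the old variables, so we may assume that $\Psi$ is first-order. Let $\tp w$ list
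all variables involved and put $W=Y(\tp w)$. Each $U_l$ has a first-order definition
that is positive in $W$. Substituting these definitions turns $\theta,\eta_l$ into
formulae $\theta',\eta'_l$ positive in $W$. The required condition is then
$\forall\tp w\big(W\tp w\to\theta'\wedge\bigwedge_l(\neg\gamma_l\vee\eta'_l(\tp z_l))\big)$,
and Theorem~\ref{thm:known}(c) applies. \qed
\end{proof}

\section{Simulating polyteams by teams}\label{sec:team}

As in \cite{hkv}, a non-empty team $X$ in the variables $\tp x^1,\dots,\tp x^n$
\emph{represents} the polyteam $(X\upharpoonright\var(i))_{1\leq i\leq n}$. The
translation in \cite{hkv} simulates a disjunction by splitting $X$. It must then
treat empty parts separately, which brings in classical disjunction and copies
subformulae. We leave $X$ intact and record by flags which rows are still in use
for each sort.

\begin{theorem}\label{thm:sim}
Let $\mathcal U$ be any set of uni-atoms, and let $d\in\{\deps,\incs,\inds\}$ have
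the poly-atom version $\mathrm pd$. For every $\phi\in\PFO(\mathrm pd,\mathcal U)$
there is a formula $\phi^*\in\FO(d,\mathcal U)$ of size $O(|\phi|^2)$ such that
\[
\A\models_{\tp X}\phi\iff\A\models_X\phi^*
\]
whenever $X$ represents $\tp X$.
\end{theorem}
\begin{proof}
Let $J$ be the set of sorts occurring in $\phi$. The auxiliary variables below are
fresh and belong to no sort. For a family of flags $g=(g_i)_{i\in J}$ and a team
$Y$, let $Y^g$ be the polyteam with components
\[
Y^g_i=\{s\upharpoonright\var(i)\mid s\in Y,\ \A\models_s g_i\}.
\]
By recursion on $\psi$ we construct $\psi^g$ such that, for all non-empty $Y$,
\begin{equation}\label{eq:sim}
\A\models_Y\psi^g\iff\A\models_{Y^g}\psi.
\end{equation}
Then $\phi^*:=\exists g\,(\bigwedge_{i\in J}g_i\wedge\phi^g)$ is as required. Indeed,
when all flags are true, $Y^g$ is the represented polyteam, with $\{\emptyset\}$ at
the spare sorts.

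\smallskip\noindent\textbf{Literals and uni-atoms.}
For a literal or a member of $\mathcal U$ of sort $i$, put
$\alpha^g:=g_i\to\alpha$.

\smallskip\noindent\textbf{Conjunction and quantifiers.}
The translation commutes with these. Only $\exists x$, with $x$ of sort $i$, needs
comment. Given $F$ on $Y$, let $F_i(t)$ be the union of the sets $F(s)$ over all
$s\in Y$ that satisfy $g_i$ and extend $t$. Given $F_i$ on $Y^g_i$, let
$F(s)=F_i(s\upharpoonright\var(i))$ if $s$ satisfies $g_i$, and $F(s)=A$ otherwise.
In both cases $(Y[F/x])^g$ is $Y^g$ with $Y^g_i[F_i/x]$ in place of $Y^g_i$.

\smallskip\noindent\textbf{Disjunctions.}
Let $I=J$ for $\psi\vee\theta$ and $I=\{i\}$ for $\psi\vee^i\theta$. Take fresh flags
$g'_j,g''_j$ for $j\in I$, and put $g'_j=g''_j=g_j$ for $j\notin I$. The translation
is
\[
\exists(g'_j,g''_j)_{j\in I}\Big(\bigwedge_{j\in I}\big(g_j\leftrightarrow(g'_j\vee g''_j)\big)
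\wedge\psi^{g'}\wedge\theta^{g''}\Big).
\]
The first conjunct ensures that, for $j\in I$, the teams selected by $g'_j$ and
$g''_j$ have union $Y^g_j$. Conversely, let $Y^g_j=Z'\cup Z''$. Make $g'_j$ true at
$s$ iff $s$ satisfies $g_j$ and $s\upharpoonright\var(j)\in Z'$, and treat $g''_j$ and
$Z''$ likewise. This realises the split.

\smallskip\noindent\textbf{Poly-atoms.}
For quantifier-free $\gamma,\delta$ and a flag $h$ of the form $u=v$, define
\begin{align*}
\Inc(\tp x,\gamma;\tp y,h)&:=\exists\tp z\,pq\,\big(\tp z\,pq\subseteq\tp y\,uv
 \wedge(\gamma\to(\tp z=\tp x\wedge p=q))\big),\\
\Exc(\tp x,\gamma;\tp y,\delta)&:=\forall\tp z\exists pq\,\big(\dep{\tp z,pq}
 \wedge((\gamma\wedge\tp z=\tp x)\to p=q)
 \wedge((\delta\wedge\tp z=\tp y)\to p\neq q)\big).
\end{align*}
The first formula says that $Y(\tp x;\gamma)\subseteq Y(\tp y;h)$. Here a row that
falsifies $\gamma$ may copy its own values of $\tp y\,uv$ into $\tp z\,pq$. The second
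formula says that some set contains $Y(\tp x;\gamma)$ and avoids $Y(\tp y;\delta)$,
that is, these two relations are disjoint.

We translate $\tp x^i\subseteq\tp y^j$ by $\Inc(\tp x,g_i;\tp y,g_j)$, and
$\dep{\tp x^i,\tp y^i/\tp u^j,\tp v^j}$ by
\[
\forall\tp c\;\Exc(\tp x\,\tp c,\ g_i\wedge\tp c\neq\tp y;\ \tp u\,\tp v,\ g_j).
\]
The latter says that no two selected rows $s,s'$ have $s(\tp x)=s'(\tp u)$ and
$s(\tp y)\neq s'(\tp v)$. The poly-independence atom displayed in
Section~\ref{sec:prelim} is translated by
\begin{multline*}
\forall\tp c\,\tp d\,\tp e\,\exists f_1f_2f_3\big((f_1\vee f_2\vee f_3)
\wedge\Exc(\tp c\,\tp d,f_1;\tp x\,\tp y,g_i)\\
\wedge\Exc(\tp c\,\tp e,f_2;\tp a\,\tp b,g_j)
\wedge\Inc(\tp c\,\tp d\,\tp e,f_3;\tp u\,\tp v\,\tp w,g_l)\big).
\end{multline*}
This says that $\tp c\,\tp d\in Y^g_i(\tp x\,\tp y)$ and
$\tp c\,\tp e\in Y^g_j(\tp a\,\tp b)$ together imply
$\tp c\,\tp d\,\tp e\in Y^g_l(\tp u\,\tp v\,\tp w)$. Its dependence and inclusion atoms
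have $\FO(\inds)$-definitions of linear size \cite{gv,galliani}.

This establishes \eqref{eq:sim}. Each subformula is translated once, each atom grows
by a constant factor, and each disjunction adds $O(|J|)$ symbols. The size bound
follows. \qed
\end{proof}

For $\mathcal U=\emptyset$ we obtain a positive answer to the question in \cite{hkv}.

\begin{corollary}
Poly-dependence logic reduces to dependence logic, and poly-inclusion logic reduces
to inclusion logic.
\end{corollary}

\section{Expressiveness}\label{sec:expr}

\subsection{Poly-dependencies of bounded width}

For an atom $\alpha$, let $V_i(\alpha)$ be the set of its variables of sort $i$.

\begin{definition}
The \emph{width} of $\alpha$ is the least $k$ such that $|V_i(\alpha)|\leq k$ for all
sorts $i$ with at most one exception. For a logic $\calL$, the fragment $\calL[k]$
consists of the formulae all of whose atoms have width at most $k$.
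\end{definition}

Uni-atoms have width $0$, so they are unrestricted in $\calL[k]$. We consider four
logics $\calL_c$ and four classes $\calK_c$ of sentences in $R_1,\dots,R_n$.
\begin{center}
\begin{tabular}{c@{\quad}l@{\quad}l}
\toprule
$c$&$\calL_c$&$\calK_c$\\
\midrule
1&$\PFO(\pinds)$&all $\ESO$-sentences\\
2&$\PFO(\pdeps,\incs)$&$\ESO$-sentences preserved when any $R_i$ is replaced by $\emptyset$\\
3&$\PFO(\pdeps)$&$\ESO$-sentences downwards closed in every $R_i$\\
4&$\PFO(\pincs)$&sentences myopic in $R_1,\dots,R_n$\\
\bottomrule
\end{tabular}
\end{center}

\begin{definition}
A \emph{$k$-decomposition of kind $c$} is a sentence
\[
\exists S_1\dots\exists S_m\bigwedge_{i=1}^n\psi_i(R_i,\tp S),
\]
where the $S_l$ have arity at most $k$ and no $R_j$ with $j\neq i$ occurs in
$\psi_i$. For $c\leq3$, each $\psi_i$ is an $\ESO$-sentence that has the closure
property of row $c$ in $R_i$; nothing is required of $\tp S$. For $c=4$, each
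$\psi_i$ is myopic in $R_i,\tp S$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $c\in\{1,2,3,4\}$, $k\geq1$, and $r_1\geq\dots\geq r_n\geq1$.
\begin{enumerate}[(a)]
\item A property is definable in $\calL_c[k]$ iff it is expressed by a
$k$-decomposition of kind $c$.
\item A property is definable in $\calL_c$ iff it is expressed by a sentence of
$\calK_c$.
\item If $n\geq2$, then $\calL_c[k]$ defines all properties expressed in $\calK_c$ iff
$k\geq r_2$.
\end{enumerate}
\end{theorem}

The two directions of (a) are the next two lemmas. We then derive (b) and (c).

\begin{lemma}\label{lem:todec}
Every property definable in $\calL_c[k]$ has a $k$-decomposition of kind $c$.
\end{lemma}
\begin{proof}
Let $\phi\in\calL_c[k]$, and let $J$ consist of $1,\dots,n$ and the sorts occurring in
$\phi$. For each leaf $\nu$ with an atom $\alpha$, choose one sort of $\alpha$ as its
\emph{owner}, such that $|V_j(\alpha)|\leq k$ for every other sort $j$ of $\alpha$. For
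each such $j$ take a relation symbol $S_j^\nu$ of arity $|V_j(\alpha)|$. For $i\in J$,
let $\psi_i$ assert that there is an $i$-trace from $R_i$, or from $\{\emptyset\}$ if
$i$ is spare, such that:
\begin{enumerate}[(i)]
\item the literals of sort $i$ hold at their leaves;
\item each $S_i^\nu$ is the projection of $X_i^\nu$ to $V_i(\alpha)$;
\item each atom owned by $i$ holds at its leaf $\nu$ when its arguments of sorts
$j\neq i$ are read from the $S^\nu_j$.
\end{enumerate}
Our atoms are first-order definable. Hence $\psi_i$ is an $\ESO$-sentence, with one
quantified relation $T^\nu$ for each team $X_i^\nu$. By
Proposition~\ref{prop:trace}, $\exists\tp S\bigwedge_{i\in J}\psi_i$ expresses the
property $P$ defined by $\phi$. The $\psi_i$ for spare $i$ contain none of
$R_1,\dots,R_n$, and we absorb them into $\psi_1$. This settles $c=1$.

For $c=2$, the property $P$ is preserved when $R_i$ is replaced by $\emptyset$. To
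see this, replace all teams of the $i$-trace by empty ones. Then every literal,
inclusion uni-atom and poly-dependence atom involving sort $i$ is true. We may
therefore replace each $\psi_i$ by
$\exists R'((R_i=\emptyset\vee R_i=R')\wedge\psi_i(R',\tp S))$ without changing the
property expressed. For $c=3$, the property $P$ is downwards closed, and we use
$\exists R'(R_i\subseteq R'\wedge\psi_i(R',\tp S))$ instead.

For $c=4$ we check that the first-order part of each $\psi_i$ is myopic in
$R_i,\tp S,\tp T$. An equality of two relations amounts to two clauses. A split
$T=T'\cup T''$ amounts to the universal closures of $T'\tp z\to T\tp z$,
$T''\tp z\to T\tp z$ and $T\tp z\to T'\tp z\vee T''\tp z$. A quantifier $Qx$ leading
from $T$ to $T'$ amounts to those of $T'\tp zx\to T\tp z$ and
$T\tp z\to Qx\,T'\tp zx$. For a spare sort, the root condition is a positive nullary
atom. Condition (i) consists of clauses $T\tp z\to\lambda$ with $\lambda$ a literal.
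Conditions (ii) and (iii) consist of inclusions between projections, which are
clauses with a positive existential right-hand side. Lemma~\ref{lem:myopic}(a) now
eliminates $\tp T$. \qed
\end{proof}

\begin{lemma}\label{lem:fromdec}
Every $k$-decomposition of kind $c$ is definable in $\calL_c[k]$.
\end{lemma}
\begin{proof}
We may assume that all $S_l$ are exactly $k$-ary. Indeed, a shorter $S\tp z$ can be
read as $\exists\tp w\,S'\tp z\,\tp w$, and for $c=4$ its clause becomes
$\forall\tp z\,\tp w(S'\tp z\,\tp w\to\eta)$. We use the spare sort $0$. Our formulae
begin, for each $i=0,\dots,n$, with $\forall\tp y^i$ for a fresh $k$-tuple $\tp y^i$,
followed by existentially quantified flags of sort $i$. Let $Y_0,\dots,Y_n$ be the
resulting teams. Then $Y_0(\tp y^0)=A^k$. For $i\geq1$ we have $Y_i(\tp x^i)=R_i$, and
$Y_i(\tp y^i)$ is $A^k$ if $R_i\neq\emptyset$ and empty otherwise.

We may use $\tp y^i\mid\tp y^0$ in $\calL_3[k]$, because $|A|\geq2$ makes it
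equivalent to $\forall z^i\,\dep{\tp y^i,z^i/\tp y^0,y^0_1}$. As observed in
\cite{hkv}, every poly-dependence or poly-inclusion atom is equivalent to a
poly-independence atom in the same variables. Hence we may use these in
$\calL_1[k]$.

\smallskip\noindent\textbf{Kinds 2 and 3.}
For an arbitrary $\ESO$-sentence $\psi_0(\tp S)$, we first define
\begin{equation}\label{eq:guarded}
\exists\tp S\Big(\psi_0(\tp S)\wedge\bigwedge_{i=1}^n
\big(R_i=\emptyset\vee\psi_i(R_i,\tp S)\big)\Big).
\end{equation}
Each sort $i$ gets flags $f^i_1,\dots,f^i_m$. Let $\chi_i$ be a team formula of sort
$i$ saying that either $Y_i=\emptyset$, or some $\tp S$ satisfies $\psi_i$ (with
$R_i:=Y_i(\tp x^i)$ if $i\geq1$) and
\begin{equation}\label{eq:flags}
Y_i(\tp y^i;f^i_l)\subseteq S_l,\qquad
Y_i(\tp y^i;\neg f^i_l)\cap S_l=\emptyset\qquad(l=1,\dots,m).
\end{equation}
By Theorem~\ref{thm:known}, $\chi_i$ exists in $\FO(\deps,\incs)$. It exists in
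$\FO(\deps)$ if $i=0$ or $\psi_i$ is downwards closed in $R_i$. After the quantifier
prefix we write the conjunction of $\chi_0,\dots,\chi_n$ and of the links
\[
\big(f^i_l\to^i(\neg f^0_l\to^0\tp y^i\mid\tp y^0)\big)\wedge
\big(\neg f^i_l\to^i(f^0_l\to^0\tp y^i\mid\tp y^0)\big)
\qquad(1\leq i\leq n,\ 1\leq l\leq m).
\]
Suppose that this formula holds. If $Y_i\neq\emptyset$, then $Y_i(\tp y^i)=A^k$, so
both inclusions implicit in \eqref{eq:flags} are equalities: $S_l$ is
$Y_i(\tp y^i;f^i_l)$ and its complement is $Y_i(\tp y^i;\neg f^i_l)$. The links then
force the witness $\tp S$ for $\chi_i$ to equal the witness for $\chi_0$. Thus
\eqref{eq:guarded} holds. Conversely, given $\tp S$ as in \eqref{eq:guarded}, make
$f^i_l$ true at $s$ iff $s(\tp y^i)\in S_l$. All conjuncts are then satisfied.

In kinds 2 and 3, $\psi_i(R_i,\tp S)$ implies $\psi_i(\emptyset,\tp S)$. So
\eqref{eq:guarded} with $\psi_0:=\bigwedge_{i=1}^n\psi_i(\emptyset,\tp S)$ is
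equivalent to the given decomposition.

\smallskip\noindent\textbf{Kind 1.}
Add new $k$-ary shared relations $E_1,\dots,E_n$, and apply the same construction
with
\[
\psi_0:=\bigwedge_{i=1}^n\big(E_i\neq\emptyset\vee\psi_i(\emptyset,\tp S)\big).
\]
Let $e^0_i$ be the flag of sort $0$ for $E_i$, and add the conjuncts
$e^0_i\to^0\tp y^0\subseteq\tp y^i$. They say that $E_i\neq\emptyset$ implies
$R_i\neq\emptyset$. If the formula holds and $R_i=\emptyset$, then $E_i=\emptyset$, and
$\psi_0$ gives $\psi_i(\emptyset,\tp S)$. So the decomposition holds. For the converse
take $E_i=A^k$ if $R_i\neq\emptyset$, and $E_i=\emptyset$ otherwise.

\smallskip\noindent\textbf{Kind 4.}
Write $\psi_i$ as
\[
\theta_i\wedge\forall\tp x\big(R_i\tp x\to\eta_i(R_i,\tp S,\tp x)\big)\wedge
\bigwedge_{l=1}^m\forall\tp y\big(S_l\tp y\to\eta_{il}(R_i,\tp S,\tp y)\big).
\]
Add a $k$-ary relation $S_0$ that is required to be non-empty, and put
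$\eta_{i0}:=\theta_i$. Then $\theta_i$ may be replaced by the clause for $l=0$. In the
following, $1\leq i\leq n$ and $0\leq l\leq m$. Sort $0$ codes by flags $k$-ary
relations $S_l$ and $D_{il}$. Sort $i$ codes $k$-ary relations $C_{il}$ and $E_{il}$,
and $\tp C_i$ denotes $(C_{i1},\dots,C_{im})$. We impose three groups of conditions.
\begin{enumerate}[(I)]
\item $S_0\neq\emptyset$ and $\forall\tp y\big(S_l\tp y\to\bigwedge_i
(D_{il}\tp y\vee\eta_{il}(\emptyset,\tp S,\tp y))\big)$.
\item $\forall\tp x\big(R_i\tp x\to\eta_i(R_i,\tp C_i,\tp x)\big)$ and
$\forall\tp y\big(E_{il}\tp y\to\eta_{il}(R_i,\tp C_i,\tp y)\big)$.
\item $C_{il}\subseteq S_l$ and $D_{il}\subseteq E_{il}$.
\end{enumerate}
By Lemma~\ref{lem:code}, (I) is expressible in sort $0$ and (II) in sort $i$. The case
$Y_i=\emptyset$ is no exception, since (II) is then true. Each inclusion in (III) is
expressed by $f\to^a(h\to^b\tp y^a\subseteq\tp y^b)$, where $f,h$ are the flags and
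$a,b$ the sorts of the two relations. These atoms have width $k$.

Assume (I)--(III). Since $C_{il}\subseteq S_l$, positivity and (II) give the clause of
$R_i$ in $\psi_i$. Let $\tp y\in S_l$. If $\tp y\in D_{il}$, then $\tp y\in E_{il}$ and
$\eta_{il}(R_i,\tp C_i,\tp y)$ holds. Otherwise $\eta_{il}(\emptyset,\tp S,\tp y)$
holds. In either case positivity gives $\eta_{il}(R_i,\tp S,\tp y)$. Hence every
$\psi_i$ holds.

Conversely, let $\tp S$ witness the decomposition, and put $S_0=A^k$. If
$R_i\neq\emptyset$, take $C_{il}=D_{il}=E_{il}=S_l$. If $R_i=\emptyset$, take these
three relations empty. The teams can code these choices, and (I)--(III) hold. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
Part (a) is Lemmas~\ref{lem:todec} and~\ref{lem:fromdec}. Every formula has finite
width, and every decomposition of kind $c$ is equivalent to a sentence of $\calK_c$.
The latter is clear for $c\leq3$ and follows from Lemma~\ref{lem:myopic}(a) for
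$c=4$. This gives one direction of (b).

For the other direction, let $\Phi\in\calK_c$. If $n=1$, then $\Phi$ is itself a
decomposition. If $n\geq2$, take $r_i$-ary relations $S_i$ for $2\leq i\leq n$, and put
$\psi_1:=\Phi(R_1,S_2,\dots,S_n)$. For $i\geq2$ let $\psi_i$ be
\[
R_i=S_i\quad(c=1,4),\qquad R_i=\emptyset\vee R_i=S_i\quad(c=2),\qquad
R_i\subseteq S_i\quad(c=3).
\]
This is an $r_2$-decomposition of kind $c$, and it is equivalent to $\Phi$. We have
proved (b) and the sufficiency in (c). Necessity is Theorem~\ref{thm:lower} below.
\qed
\end{proof}

\begin{remark}
The constraint $x^1\subseteq x^2$ can be violated by emptying the second team. By
Theorem~\ref{thm:main}(b), $\PFO(\pdeps,\incs)$ is therefore strictly weaker than
$\PFO(\pinds)$. The equivalence of these logics stated in \cite{hkv} is to be read
for non-empty teams.
\end{remark}

\begin{remark}\label{rem:conv}
Neither of our two conventions can be dropped. Without a spare sort, every formula
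of $\calL_c$ is true when all $X_i$ are empty. On a one-element structure all
poly-dependence atoms are true, so by Proposition~\ref{prop:trace} no
$\PFO(\pdeps)$-formula says there that at least one of $X_1,X_2$ is empty. Neither
issue affects the $\ESO$ characterisations for non-empty teams. There one can omit
sort $0$ from the construction of \eqref{eq:guarded} and link the other sorts to
sort $1$, and a one-element structure carries only one such polyteam.
\end{remark}

\subsection{The optimal width}

Let $n\geq2$ and $r_1\geq r_2=r$. With $|\tp z|=r$ and $|\tp w|=r_1-r$, consider
\[
\Phi_{\mathrm{exc}}:=\forall\tp z\,\tp w\,(\neg R_1\tp z\,\tp w\vee\neg R_2\tp z),
\qquad
\Phi_{\mathrm{inc}}:=\forall\tp z\,(R_2\tp z\to\exists\tp w\,R_1\tp z\,\tp w).
\]
The first sentence lies in $\calK_1$, $\calK_2$ and $\calK_3$, and the second lies in
$\calK_4$. The next theorem completes the proof of Theorem~\ref{thm:main}. It also
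shows that the key length $r_2$ used in that proof is optimal.

\begin{theorem}\label{thm:lower}
Suppose that each atom of $\phi$ is a generalised poly-atom of width less than $r$
or a poly-dependence atom of key length less than $r$. Let $\Phi$ be
$\Phi_{\mathrm{exc}}$ or $\Phi_{\mathrm{inc}}$. In every sufficiently large finite
structure, $\phi$ and $\Phi$ disagree on some polyteam whose teams are all non-empty.
\end{theorem}
\begin{proof}
Suppose that they agree on all such polyteams of $\A$, where $|A|=N$. For each
$\emptyset\neq B\subsetneq A^r$, form a polyteam with $R_2=B$ and
\[
R_1=(A^r\setminus B)\times A^{r_1-r}\ \text{ for }\Phi_{\mathrm{exc}},\qquad
R_1=B\times A^{r_1-r}\ \text{ for }\Phi_{\mathrm{inc}}.
\]
Let the remaining $R_i$ be full. This polyteam satisfies $\phi$, and we fix traces as
in Proposition~\ref{prop:trace}. At each leaf $\nu$ whose atom $\alpha$ involves both
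sort $2$ and another sort, we make a record as follows.
\begin{enumerate}[(i)]
\item If $|V_2(\alpha)|<r$, record the projection of $X_2^\nu$ to $V_2(\alpha)$.
\item Otherwise, if $\alpha$ has width less than $r$, then $|V_j(\alpha)|<r$ for all
$j\neq2$. Record the projections of $X_j^\nu$ to $V_j(\alpha)$ for the sorts $j\neq 2$
of $\alpha$.
\item Otherwise $\alpha$ is a poly-dependence atom whose side of sort $2$ is
$\tp x,\tp y$ with $|\tp x|<r$. For each $\tp a\in A^{|\tp x|}$, record the set
$\{s(\tp y)\mid s\in X^\nu_2,\ s(\tp x)=\tp a\}$ if it has at most one element, and the
word ``many'' if not.
\end{enumerate}
In (i) and (iii), the truth of $\alpha$ depends only on the record and the teams of
sorts other than $2$. In (ii), it depends only on the record and the team of
sort $2$.

There are $2^{O(N^{r-1}\log N)}$ possible lists of records, and $2^{N^r}-2$ sets $B$.
For large $N$, two distinct sets $B,B'$ have the same records, say with
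$B'\not\subseteq B$. Combine the $2$-trace for $B'$ with the other traces for $B$.
Leaves of types (i) and (iii), and leaves not involving sort $2$, are true as they
were for $B$. All other leaves are true as they were for $B'$. Hence $\phi$ holds for
the polyteam with $R_2=B'$ and with $R_1$ built from $B$. Any tuple of
$B'\setminus B$ shows that this polyteam violates $\Phi$, a contradiction. \qed
\end{proof}

\begin{corollary}
For each $c$ and each $k\geq1$, the logic $\calL_c[k+1]$ is strictly more expressive
than $\calL_c[k]$.
\end{corollary}

\subsection{Union closed properties}

Myopic sentences are union closed and belong to $\GFP$. We now show that these two
conditions do not characterise poly-inclusion logic, or any other polyteam logic.

We use the following standard facts about finite structures. Least fixed point logic
has the same expressive power as $\GFP$ \cite{immerman}. In the presence of a linear
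order it captures polynomial time \cite{immerman,vardi}. For every $\GFP$-sentence
there is a $K$ such that the sentence does not distinguish two structures on which
Duplicator wins the $K$-pebble game \cite{libkin}.

A \emph{system} is a finite set $V$ together with a set $E$ of three-element subsets
of $V$. Its \emph{girth} is that of its bipartite incidence graph. It is \emph{odd} if
the equations $\sum_{v\in e}x_v=0$, $e\in E$, have only the zero solution over $\F$.
Gurevich and Shelah \cite{gs} constructed sparse odd systems probabilistically. We
give an explicit construction, based on the familiar mod~$2$ covering of a graph.

\begin{lemma}\label{lem:odd}
There are odd systems with $|E|=2|V|$ and arbitrarily large girth.
\end{lemma}
\begin{proof}
The ten triples of a five-element set form an odd system: the equations make all
$x_v$ equal, and then zero. Given an odd system $(V,E)$ with $|E|=2|V|$, we construct
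another one of at least twice the girth. Let $G$ be the $\F$-vector space with a
basis vector $\delta_{ve}$ for each pair $v\in e\in E$. Put
\[
V'=V\times G,\qquad
E'=\big\{\{(v,g+\delta_{ve})\mid v\in e\}\bigm| e\in E,\ g\in G\big\}.
\]
Then $|E'|=2|V'|$. A cycle in the new incidence graph projects to a closed
non-backtracking walk in the old one. The vectors $\delta_{ve}$ along this walk sum to
zero, so every edge that is used is used at least twice. The edges used contain a
cycle. Thus the girth at least doubles.

The group $G$ acts by translation on the solution space $Z$ of the new equations.
Every orbit has size $1$ or even size. If $Z\neq\{0\}$, then $|Z|$ is even, so the
number of fixed points is even. Hence there is a non-zero fixed solution. It is
constant on each set $\{v\}\times G$, and so it gives a non-zero solution for
$(V,E)$. This is impossible, so $(V',E')$ is odd. \qed
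\end{proof}

\begin{theorem}\label{thm:nologic}
There is a union closed $\GFP$-sentence $\Psi(R)$, with $R$ unary and
$\Psi(\emptyset)$ valid, with the following feature. For any set $\calC$ of atoms, if
$\PFO(\calC)$ defines $\Psi$, then it also defines a property that is not expressible
in $\GFP$. The same holds for $\FO(\calC)$. In particular, none of these logics
captures the union closed $\GFP$ properties, and $\PFO(\pincs)$ does not define
$\Psi$.
\end{theorem}
\begin{proof}
\textbf{The sentence.}
The vocabulary consists of a binary $\preceq$ and a ternary $H$. Let $\sigma$ be a
first-order sentence saying the following.
\begin{itemize}
\item $\preceq$ is a linear preorder whose classes have exactly two elements.
\item If $H$ meets a product $C_1\times C_2\times C_3$ of classes, then replacing one
coordinate of a triple in this product by the other element of its class always
switches membership in $H$.
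\end{itemize}
A \emph{solution} is a set $R$ that picks one element from each class, such that the
triple picked from $C_1\times C_2\times C_3$ lies in $H$ whenever $H$ meets this
product. If the elements of each class are labelled $0$ and $1$, the solutions are
those of a linear system over $\F$. So ``$R$ is the only solution'' is decidable in
polynomial time on finite models of $\sigma$. A set $R$ that picks one element from
each class refines $\preceq$ to a first-order definable linear order. Hence some
$\GFP$-sentence $\upsilon(R)$ says, on finite models of $\sigma$, that $R$ is the only
solution.

A model of $\sigma$ is finite iff it has a greatest class that is reached from a least
class by finitely many successor steps. This is a positive least fixed point
condition, so its negation $\iota$ is in $\GFP$. Put
\[
\Psi(R):=\neg\sigma\vee\iota\vee R=\emptyset\vee\upsilon(R).
\]
In any structure, $\Psi$ holds either for all $R$, or for $\emptyset$ and at most one
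other set. Thus $\Psi$ is union closed.

If $\phi(x)$ defines $\Psi$, then on non-empty teams $\exists x\,\phi$ expresses
\[
\Psi^\exists:=\exists R\,(R\neq\emptyset\wedge\Psi(R)).
\]
If the property defined by $\exists x\,\phi$ were expressed by a $\GFP$-sentence, then
substituting the full relation for the team would put $\Psi^\exists$ in $\GFP$. It
remains to show that $\Psi^\exists$ is not expressible in $\GFP$.

\smallskip\noindent\textbf{The structures.}
Let $K\geq3$. Take $(V,E)$ from Lemma~\ref{lem:odd} with girth greater than $4K$, and
order $V$ linearly. For $b\in\F^E$, let $\A_b$ have domain $V\times\F$, preordered by
the first coordinate. Let $H$ contain the triples $((v_1,a_1),(v_2,a_2),(v_3,a_3))$
such that $v_1<v_2<v_3$ form some $e\in E$ and $a_1+a_2+a_3=b_e$. The structure $\A_0$
has exactly one solution. Since $|E|>|V|$, we can fix $b$ such that $\A_b$ has none. So
$\Psi^\exists$ is true in $\A_0$ and false in $\A_b$. We show that Duplicator wins the
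$K$-pebble game on these structures, by the usual expansion argument
(cf.~\cite{ad}).

\smallskip\noindent\textbf{The strategy.}
For $F\subseteq E$, let $\partial F$ be the set of vertices lying in an odd number of
members of $F$. If $0<|F|\leq2K$, the incidence graph of $F$ is a forest. Hence $F$
covers $p\geq2|F|+1$ vertices, and at least $2p-3|F|$ of them are covered exactly
once. Therefore
\begin{equation}\label{eq:expand}
|\partial F|>|F|\qquad\text{whenever }0<|F|\leq2K.
\end{equation}
Regard subsets as vectors over $\F$. For $D\subseteq V$ with $|D|\leq K$, put
\[
W_D=\{F\subseteq E\mid |F|\leq K,\ \partial F\subseteq D\}.
\]
By \eqref{eq:expand}, $W_D$ is closed under symmetric difference and $\partial$ is
injective on it. So $\lambda_D(\partial F):=\sum_{e\in F}b_e$ defines a linear form on
the subspace $\partial W_D$ of $\F^D$. Call $h\colon D\to\F$ \emph{good} if the linear
form that it induces on $\F^D$ extends $\lambda_D$.

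The empty map is good, and restrictions of good maps are good. Let $h$ be good on $D$,
and let $D\subseteq D'$ with $|D'|\leq K$. Then
$\F^D\cap\partial W_{D'}=\partial W_D$, and $h$ agrees with $\lambda_{D'}$ on this
intersection. The two forms thus have a common extension to $\F^{D'}$, so $h$ extends
to a good map on $D'$.

If $h$ is good on $D$ and $e\in E$ is contained in $D$, then
$\sum_{v\in e}h(v)=b_e$. Hence $(v,a)\mapsto(v,a+h(v))$ is a partial isomorphism from
$\A_0$ to $\A_b$ with domain and range $D\times\F$. Duplicator wins by maintaining a
good map on the first coordinates of the pebbled elements. As $K$ was arbitrary,
$\Psi^\exists$ is not expressible in $\GFP$. \qed
\end{proof}

The preceding proof uses unordered structures. Poly-inclusion logic also falls short
on ordered ones, for a different reason. Let $\Odd_m$ be the monotone Boolean function
that takes a bipartite graph with $m$ vertices on each side and is true iff every
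connected component has an even number of vertices.

\begin{theorem}[\cite{cgrss}]\label{thm:cgrss}
For some $\varepsilon>0$ and all large $m$, every monotone circuit for $\Odd_m$ has
size at least $2^{m^\varepsilon}$.
\end{theorem}

In \cite{cgrss} this function is padded to obtain a monotone function in
$\mathsf{AC}^0$ without small monotone circuits. We use the same padding and check
that it is first-order definable.

\begin{theorem}\label{thm:finite}
There is a first-order sentence $\Psi(R)$, with $R$ binary and $\Psi(\emptyset)$
valid, that is union closed on all finite structures but is not definable in
$\PFO(\pincs)$, and hence not in $\FO(\incs)$, on finite ordered structures.
\end{theorem}
\begin{proof}
Use the vocabulary $\{<,+,\times,\BIT\}$, with $+$ and $\times$ as ternary relations.
The order axioms and the recursion equations give a first-order sentence whose finite
models are the standard structures $\A_N$ on $\{0,\dots,N-1\}$, up to isomorphism. Fix
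an integer $t\geq2/\varepsilon$, and put $\ell=\lfloor\log_2N\rfloor$ and $m=\ell^t$.
For large $N$ these numbers are definable in $\A_N$. Let $\Odd(R)$ be the value of
$\Odd_m$ on $R\cap\{0,\dots,m-1\}^2$.

We claim that $\Odd(R)$ is first-order definable in $\A_N$ for all $N$ above some
$N_0$. Consider a directed graph on the numbers below $4m+2$ that is definable with
parameters, and let $q=\lfloor\sqrt\ell\rfloor$. A vertex has $O(\log\ell)$ bits. So
for large $N$ every sequence of $q+1$ vertices is coded by one element, and $\BIT$,
$+$ and $\times$ decode it. A definition of ``distance at most $d$'' therefore yields
one of ``distance at most $qd$''. Since $q^{2t+1}\geq4m+2$ for large $N$, a fixed
number of such steps defines reachability. In particular, the components of our
bipartite graph, with vertices numbered $0,\dots,2m-1$, are definable. A component $C$
has even size iff $(2m,0)$ is reachable from $(0,0)$ along the edges
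$(j,p)\to(j+1,p')$, where $p,p'\in\{0,1\}$ differ iff $j\in C$. This auxiliary graph
has $4m+2$ vertices, so the claim follows.

Let $\Psi(R)$ be a first-order sentence that says, on finite structures: if the
structure is isomorphic to some $\A_N$ with $N>N_0$, then $R=\emptyset$ or $\Odd(R)$.
As $\Odd$ is monotone, $\Psi$ is union closed on finite structures.

Suppose that a $\PFO(\pincs)$-formula defines $\Psi$ on the structures $\A_N$. By
Theorem~\ref{thm:main}(b), $\Psi$ agrees on them with a myopic sentence
$\theta(R)\wedge\forall\tp x(R\tp x\to\eta(R,\tp x))$. For $N>N_0$, $\Odd(R)$ holds iff
some non-empty subset of $R$ satisfies $\Psi$. As in Lemma~\ref{lem:myopic}(a), this
is equivalent to
\[
\theta(G)\wedge\exists\tp x\,G\tp x,\qquad\text{where }
G:=[\gfp_{T,\tp x}\,(R\tp x\wedge\eta(T,\tp x))].
\]
This $\GFP$-sentence is positive in $R$. Over $\A_N$, replace its quantifiers by
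conjunctions and disjunctions, and unfold each fixed point into its polynomially many
stages. Set the bits of $R$ outside $\{0,\dots,m-1\}^2$ to zero. The result is a
monotone circuit for $\Odd_m$ of size $N^{O(1)}=2^{O(\ell)}$. But
Theorem~\ref{thm:cgrss} requires size at least $2^{m^\varepsilon}\geq2^{\ell^2}$, a
contradiction for large $N$. \qed
\end{proof}

\section{Conclusion}

We have determined the expressive power of poly-dependence, poly-independence and
poly-inclusion logic on all polyteams and at every positive width. In each case the
teams interact exactly as if they shared finitely many relations whose arity is that
width, and the second largest arity of the teams is the threshold for full expressive
power. All three logics reduce to their team counterparts with quadratic overhead.
For poly-inclusion logic, myopic sentences cannot be replaced by union closed ones in
the characterisation, whatever atoms are added.

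Two questions on union closure remain open. Theorem~\ref{thm:nologic} relies on
unordered structures, and Theorem~\ref{thm:finite} concerns only inclusion atoms. We
therefore do not know whether some other atoms capture the union closed polynomial
time properties on ordered finite structures. Nor do we know whether the union closed
$\GFP$ properties have an effective syntax of a kind that is not closed under
existential quantification.

\end{document}
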